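\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\title{The Segre cubic and a log Calabi--Yau 3-fold\\ which is not a mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

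\begin{document}
\maketitle

\begin{abstract}
Mirror symmetry is conjectured to be an involution on affine log Calabi--Yau varieties with maximal boundary, so that each of them should occur in a mirror family. We show that the smooth 3-fold $bc=x^2-1$, $ca=y^2-1$, $ab=z^2-1$ does not occur in any mirror family whose structure constants are naive counts of curves. It is rigid, it contains a torus, and it is the complement of a simple normal crossings anticanonical divisor in a resolution of the Segre cubic. The obstruction is topological. In every dimension, we use the positivity of theta functions to construct a real section of the mirror which meets the torus fibre once. On our 3-fold the class of the torus fibre is divisible by two.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The double mirror conjecture}

\begin{defn}\label{defn!logCY}
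A \emph{log Calabi--Yau variety} is the interior $U=X\setminus D$ of a smooth complex projective variety $X$ with a simple normal crossings divisor $D\in|{-K_X}|$. It is \emph{positive} if $D$ supports an ample divisor, and has \emph{maximal boundary} if $D$ has a 0-stratum.
\end{defn}

To a positive $U$ with maximal boundary, Gross, Hacking \& Keel \cite[Conjecture 0.6]{GHK} proposed to attach a \emph{mirror family}. Its coordinate ring has a basis of theta functions, and its structure constants count rational curves in $U$. This family was constructed by Keel \& Yu \cite{KY} when $U$ contains a torus, and by Keel, White \& Yu \cite{KWY} in general. Gross \& Siebert \cite{GS} gave a construction with virtual counts, which Johnston \cite{Jo} compares with that of \cite{KY}.

The construction puts theta functions on the mirror. To obtain them on $U$ itself, one hopes to apply it twice.

\begin{conj}[{\cite[Conjecture 21.4]{KWY}, cf.\ \cite[\S1]{HK}, \cite[\S2.1]{Du}}]\label{conj!DM}
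If $V$ is a general fibre of the mirror family of $U$, then $U$ is a fibre of the mirror family of $V$.
\end{conj}

Hacking \& Keel \cite{HK} and Ducat \cite{Du} phrase this as saying that mirror symmetry is an involution, up to deformation in the case of \cite{Du}.

\paragraph{Dimension 2.}
Lai \& Zhou \cite{LZ} proved that every positive log Calabi--Yau surface with maximal boundary is a fibre of a mirror family.

\paragraph{Higher dimensions.}
The evidence includes Fock--Goncharov duality for cluster varieties \cite{GHKK,AB} and Ducat's self-mirror 3-fold \cite{Du}. Blum \& Liu \cite{BL} construct bases with the valuative independence expected of theta functions. Fei \cite{Fe} shows that a Laurent phenomenon algebra need not return to itself in fixed torus coordinates when all curve parameters are set to~1. This leaves Conjecture~\ref{conj!DM} open, as he points out.

\subsection{Main results}

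In Definition~\ref{defn!theta} we isolate the properties of a mirror family that we need, and call any family with these properties an \emph{effective theta family}. Briefly, it is a graded deformation of a union of coordinate subspaces, indexed by a cone complex $B$, whose structure constants are nonnegative integers of at most exponential growth. The mirror family of every smooth affine log Calabi--Yau variety with maximal boundary is of this kind (Proposition~\ref{prop!KWY}).

\subsubsection{A 3-fold which is not a mirror}

\begin{thm}\label{thm!main}
Let $U\subset\Aa^6_{a,b,c,x,y,z}$ be the 3-fold
\begin{equation}\tag{$*$}\label{eq!U}
bc=x^2-1,\qquad ca=y^2-1,\qquad ab=z^2-1.
\end{equation}
\begin{enumerate}
\item $U$ is a positive log Calabi--Yau variety with maximal boundary, and it contains a Zariski open torus $\TT\cong(\CC^\times)^3$.
\item The class of the compact torus $(S^1)^3\subset\TT$ is divisible by $2$ in $H_3(U;\ZZ)$.
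\item For $n\geq3$, no log Calabi--Yau variety deformation equivalent to $U\times(\CC^\times)^{n-3}$ is a fibre of an effective theta family. In particular, none is a fibre of the mirror family of a smooth affine log Calabi--Yau variety with maximal boundary.
\end{enumerate}
\end{thm}

Thus mirror symmetry, with theta functions that count curves naively, fails to be an involution in every dimension $n\geq3$. It fails even for cluster varieties in the sense of Corti~\cite{Co}.

\subsubsection{The positive section}

Part (3) rests on a general theorem about the topology of mirrors. An $n$-dimensional fibre $V$ of a theta family carries natural torus classes $\gamma_\sigma\in H_n(V^\reg;\ZZ)$, defined in \S\ref{sect!fibres}. They play the role of the fibre of an SYZ fibration, and we construct the corresponding section.

\begin{thm}\label{thm!section}
Let $V$ be a normal $n$-dimensional fibre of an effective theta family with cone complex $B$.
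\begin{enumerate}
\item Suppose that $V$ lies over a positive real point of the base, and let $\sigma$ be a maximal cone of~$B$. Then there is a proper continuous map $s\colon B\to V(\RR)$ such that $s_*[B]\cdot\gamma_\sigma=1$ modulo~$2$. If $B$ is orientable then this intersection number is $\pm1$ in $\ZZ$.
\item Over any point of the base, and for every dense Zariski open $V^\circ\subset V^\reg$, the map
\[ H_n(V^\circ;\ZZ/2)\to H_n(V^\reg;\ZZ/2) \]
is nonzero. If $B$ is orientable then the same holds modulo every prime.
\end{enumerate}
\end{thm}

The map $s$ is the gradient of the growth rate of the coefficients of $\exp(\sum a_i\vartheta_i)$ in the theta basis. This growth rate is concave in $a$ and convex in $\log a$, which forces it to be differentiable.

\subsubsection{Singular mirrors}\label{sect!scope}

The variety $V$ in Conjecture~\ref{conj!DM} is often singular, and we do not compute it for \eqref{eq!U}. Theorem~\ref{thm!main} applies whatever $V$ is, provided that its mirror family is effective. It does not exclude a construction for singular $V$ in which some structure constants are negative.

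Conjecture~\ref{conj!DM} is posed in \cite{KWY} for a wider class than that of Definition~\ref{defn!logCY}, in which the volume form need not have a pole along every boundary component. In \S\ref{sect!final} we give a second, more elementary, counterexample in this wider class. It contains no torus, but it needs no assumption on the signs or sizes of the structure constants.

\subsection{Summary}

\subsubsection{Contents}
In \S\ref{sect!mirror} we define theta families and bound the growth of the structure constants of \cite{KWY}. In \S\ref{sect!section} we prove Theorem~\ref{thm!section}. In \S\ref{sect!segre} we study the 3-fold \eqref{eq!U} and prove Theorem~\ref{thm!main}.

\subsubsection{Related ideas}
It is a familiar principle that a torus fibration without a section should be mirror to a variety with a Brauer class; see Hausel \& Thaddeus \cite{HT} for Hitchin systems and Ma \cite{Ma} for the lattice theoretic counterpart for K3 surfaces. For log Calabi--Yau varieties, the existence of a homological section appears as a hypothesis in Pomerleano \cite{Po}. Real loci of toric degenerations are studied by Arg\"uz \cite{Ar} using toric local models, which we do not have. Our argument borrows the asymptotic log-concavity of multiplicities (cf.\ Okounkov \cite{Ok}) and the idea of Vershik \& Kerov \cite{VK} of obtaining positive characters as limits.

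\section{Mirror families}\label{sect!mirror}

We write $|\cdot|$ for the $\ell^1$-norm and use multi-index notation. The letter $C$ denotes a constant which may change from line to line.

\subsection{Theta families}

Let $\Sigma$ be a simplicial complex on a finite vertex set $I$. We assume that every maximal face has $n$ vertices, and that every face with $n-1$ vertices (a \emph{wall}) lies in exactly two maximal faces. We identify a face $\sigma$ with the cone $\RR_{\geq0}^\sigma\subset\RR^I$, and let $B$ be the union of these cones. It has a fundamental class $[B]$ in Borel--Moore homology modulo $2$, and an integral one if it is orientable. Put $B(\ZZ)=B\cap\ZZ^I$. The \emph{vertex} is the union of coordinate subspaces
\[ \VV=\bigcup_{\sigma\in\Sigma}\Aa^\sigma\subset\Aa^I. \]

Fix positive integers $\delta_i$ for $i\in I$, and put $\delta(k)=\sum\delta_ik_i$. Let $P$ be a submonoid of a lattice, with a homomorphism $w\colon P\to\ZZ^I$. We put $\deg\beta=\delta(w(\beta))$, and assume that $|\beta|\leq C\deg\beta$ for all $\beta\in P$.

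\begin{defn}\label{defn!theta}
Let $\sA$ be a commutative $\CC[P]$-algebra with a basis $\{\vartheta_q:q\in B(\ZZ)\}$, where $\vartheta_0=1$. Write
\[ \vartheta_p\vartheta_q=\sum_{r,\beta}\alpha_{pq}^{r\beta}z^\beta\vartheta_r, \]
and put $x_i=\vartheta_{e_i}$, where $e_i$ is the $i$th basis vector. We call $\Spec\sA\to\Spec\CC[P]$ a \emph{theta family} if
\begin{enumerate}
\item[(T1)] $\alpha_{pq}^{r\beta}=0$ unless $p+q=r+w(\beta)$, and
\item[(T2)] $\alpha_{pq}^{r0}=1$ whenever $r=p+q$ lies in $B$.
\end{enumerate}
We call it \emph{effective} if, in addition,
\begin{enumerate}
\item[(T3)] every $\alpha_{pq}^{r\beta}$ is a nonnegative integer, and
\item[(T4)] for some $C$ and all $k\in\NN^I$, the coefficient of every $z^\beta\vartheta_q$ in $x^k$ is at most $C^{|k|}$.
\end{enumerate}
\end{defn}

Thus setting $z^\beta=0$ for all $\beta\neq0$ gives the coordinate ring of $\VV$, with $\vartheta_q=x^q$.

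\subsection{Counting discs}

\begin{prop}\label{prop!KWY}
Let $Y^\circ$ be a smooth affine log Calabi--Yau variety with maximal boundary, in the sense of \cite{KWY}. Every fibre of its mirror family is a fibre of an effective theta family.
\end{prop}

\paragraph{What we use from \cite{KWY}.}
Let $(Y,D)$ be a simple normal crossings compactification of $Y^\circ$. Let $D_i$, for $i\in I$, be the components along which the volume form has a pole, and let $\Sigma$ be their dual complex. The mirror family of $Y$ is a base change of that of any blowup of $Y$ in the boundary. So we may assume that $\Sigma$ is simplicial, and that $D$ is the support of an effective ample divisor $H$. The complex $\Sigma$ is a closed pseudomanifold \cite{KX}.

Let $\delta_i$ be the coefficient of $D_i$ in $H$. Let $P$ be the monoid of effective curve classes of degree zero on the remaining components of $D$, and let $w(\beta)=(D_i\cdot\beta)_{i\in I}$. Then $\deg\beta=H\cdot\beta$. The mirror algebra satisfies (T1), which is equivariance under the boundary torus, and (T2), which describes the central fibre. It satisfies (T3) because its structure constants are the following naive counts \cite[\S1]{KWY}.

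Let $\chi$ be the coefficient of $z^\beta\vartheta_q$ in $x^k$, and put $l=|k|\geq2$. Choose a maximal cone $\sigma\ni q$, with 0-stratum $y\in Y$. Local equations at $y$ for the divisors $D_i$, $i\in\sigma$, identify an affinoid domain $\mathcal G$ in the Berkovich space of $Y$ with a domain in $\mathbb G_m^n$. The count does not depend on the choice of equations.

We work over a large algebraically closed non-archimedean field. Write $\PP^1=\Delta_{\rm in}\cup\Delta_{\rm out}$ as a union of two closed discs. We fix points $p_1,\dots,p_l\in\Delta_{\rm in}$ and $\infty\in\Delta_{\rm out}$, a point $o$ in the overlap, and a point of $\mathcal G$ lying over the generic point of $Y$. Then $\chi$ is the number of pairs of maps
\[ f\colon\Delta_{\rm in}\to Y\quad\text{and}\quad \Delta_{\rm out}\setminus\{\infty\}\to\mathbb G_m^n \]
with the following properties.
\begin{itemize}
\item They send the overlap into $\mathcal G$, agree there, and send $o$ to the fixed point.
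\item The map $f$ has class $\beta$ and meets $D$ only at the $p_j$, transversely and in the components prescribed by $k$.
\item The $i$th coordinate of the second map has a pole of order $q_i$ at $\infty$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop!KWY}]
It remains to prove (T4). We will realise the counted maps as isolated solutions of a system of polynomial equations.

Choose $m$ such that $mH$ and all $mH-D_i$ are very ample. Number $\sigma=\{1,\dots,n\}$, and take general sections $u_0\in H^0(mH)$ and $u_i\in H^0(mH-D_i)\subset H^0(mH)$. They define a finite morphism $\phi\colon Y\to\PP^n$, and we use the $u_i/u_0$ as local equations at $y$. Let $\Phi$ be a form of degree $b$ which vanishes on the coordinate hyperplanes, on $\phi(D)$ and on the branch locus of $\phi$. These choices depend only on $\sigma$.

A counted pair glues to a morphism $g\colon\PP^1\to\PP^n$, equal to $\phi\circ f$ on $\Delta_{\rm in}$. It determines the pair, since $f(o)$ is prescribed and $\phi$ is \'etale there. Its degree $d$ is the number of zeros of its zeroth coordinate. There are at most $|q|$ of these in $\Delta_{\rm out}$. To count those in $\Delta_{\rm in}$, divide $u_0$ by the section with divisor $mH$. Near $y$ the quotient is a unit times a monomial in the $u_i/u_0$, so the argument principle gives $m\delta(k)-m\delta(q)$ zeros. As $|q|\leq\delta(q)\leq\delta(k)$, we have $d\leq C|k|$.

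Let $\Aa_d$ be the affine space of $(n+1)$-tuples of binary forms of degree $d$ taking a fixed value, lifting $g(o)$, at a fixed lift of $o$. Let $\ell$ be a binary form with simple zeros at $p_1,\dots,p_l,\infty$. The multiplicities of the zeros of $\ell\cdot\Phi(g)$ form a partition $\lambda$ of $e=bd+l+1$. Let $X_\lambda$ be the locally closed set of binary forms with these multiplicities.

We claim that $g$ is an isolated point of $\{g'\in\Aa_d:\ell\cdot\Phi(g')\in X_\lambda\}$. If not, it moves in a nonconstant family $g_\varepsilon$ over a small disc $\Delta$, in which the zeros of $\ell\cdot\Phi(g_\varepsilon)$ form disjoint sections of $\PP^1\times\Delta\to\Delta$. These include the constant sections $p_j$ and $\infty$. The normalised pullback of $\phi$ is a finite cover of $\PP^1\times\Delta$, branched only along these sections. By Abhyankar's lemma it is a smooth family of curves with constant ramification.

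The map $f$ is a section of this cover over $\Delta_{\rm in}\times\{0\}$, so it lies in the \'etale locus. After shrinking $\Delta$, it therefore extends to a family $f_\varepsilon\colon\Delta_{\rm in}\to Y$. The pullbacks of the components of $D$ by $f_\varepsilon$, and of the coordinate hyperplanes by $g_\varepsilon$, are supported on the disjoint sections, so their multiplicities are constant. For small $\varepsilon$ the overlap still maps into $\mathcal G$, and the class is unchanged. This gives infinitely many counted pairs, which is a contradiction and proves the claim.

The graph of $g'\mapsto\ell\cdot\Phi(g')$ is cut out by $e+1$ equations of degree at most $b$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu}, there are at most $b^{e+1}\deg\overline X_\lambda$ isolated points. By Hilbert's formula \cite{Hi}, $\deg\overline X_\lambda$ is $\prod\lambda_j\leq2^e$ times the number of distinct orderings of the parts of $\lambda$. Summing over $\lambda$ gives at most $(4b)^{e+1}$ maps of degree $d$. Summing over $d\leq C|k|$ gives (T4).
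\end{proof}

This bound makes no use of the smoothness of the interior $Y^\circ$, so it applies equally to naive counts of discs in a singular variety.

\subsection{The fibres of a theta family}\label{sect!fibres}

By (T1), (T2) and induction on $\delta$, the monomials $x^q$ for $q\in B(\ZZ)$ are also a basis of $\sA$. Choose a finitely generated submonoid $P'\subset P$ which generates the same group as $P$, and contains all the classes needed to express $\prod_{i\in J}x_i$ in this basis for each non-face $J\subset I$. The $\CC[P']$-algebra generated by the $x_i$ is then free on the $x^q$. So our family of varieties is pulled back from a flat family of finite type over the irreducible variety $\Spec\CC[P']$.

A point of the base is a homomorphism of monoids $t\colon P\to(\CC,\times)$, and we write $V_t\subset\Aa^I$ for its fibre. We call $t$ \emph{positive} if it takes values in $\RR_{>0}$.

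\paragraph{The degeneration to the vertex.}
For $h\in\CC$, let $h\cdot t$ be the point $\beta\mapsto h^{\deg\beta}t(\beta)$. The fibres $V_{h\cdot t}$ form a flat family $W_t\to\Aa^1_h$ with central fibre $\VV$. The ring $\CC[W_t]$ has basis $h^j\vartheta_q$, and it is positively graded with $\deg h=1$ and $\deg\vartheta_q=\delta(q)$. For $h\neq0$, the scaling $x_i\mapsto h^{\delta_i}x_i$ identifies $V_t$ with $V_{h\cdot t}$.

\begin{lem}\label{lem!normal}
Suppose that $V_t$ is normal.
\begin{enumerate}
\item $W_t$ is normal and irreducible.
\item Any two maximal cones containing a cone $\tau$ are joined by a chain of maximal cones, in which consecutive cones share a wall containing $\tau$.
\item $V_{t'}$ is normal for all $t'$ in a Zariski neighbourhood of $t$ in $\Spec\CC[P']$.
\end{enumerate}
\end{lem}

\begin{proof}
The Cartier divisor $\VV\subset W_t$ is reduced, and its complement $V_t\times\CC^\times$ is normal. So $W_t$ is normal by Serre's criterion. It is a cone, hence connected, which proves (1). The completed local rings of $W_t$ are therefore domains, so $\VV$ is locally connected in codimension~1 by Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA}. This is (2).

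In the flat family formed by all the $W_{t'}$, the points at which the fibre is normal form an open $\CC^\times$-invariant set. It contains the whole of $W_{t'}$ as soon as it contains its origin, which gives (3).
\end{proof}

\paragraph{The torus class.}
Let $\sigma$ be a maximal cone. Along the torus $(\CC^\times)^\sigma\subset\VV$, the functions $h$ and $x_i$ for $i\in\sigma$ are \'etale coordinates on $W_t$. So, given radii $r_i>0$, the compact torus $\{|x_i|=r_i\}\subset\Aa^\sigma$ lifts uniquely to a nearby torus in $V_{h\cdot t}^\reg$ for all small $h>0$. Rescaling gives a class
\[ \gamma_\sigma=\gamma_\sigma(t)\in H_n(V_t^\reg;\ZZ), \]
which is independent of $h$ and of the radii. As $h$ can be chosen locally uniformly in $t$, these classes are represented locally by continuous families of tori.

\begin{lem}\label{lem!move}
If $V_t$ is normal, then $\gamma_\sigma$ can be represented by a cycle in any given dense Zariski open subset of $V_t^\reg$.
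\end{lem}

\begin{proof}
Let $f\neq0$ vanish on the complement of the open subset. Near $(\CC^\times)^\sigma$, its homogenisation has the form $h^jf'$, where $f'$ restricts to a nonzero Laurent polynomial on $(\CC^\times)^\sigma$. Choose the radii so that one monomial of this Laurent polynomial dominates the others. Then $f$ has no zero on the lifted torus for small $h$.
\end{proof}

\section{The positive section}\label{sect!section}

We now fix an effective theta family. Until the proof of Theorem~\ref{thm!section}(2), we also fix a positive $t$ such that $V_t$ is normal. We write $[f]_q$ for the coefficient of $\vartheta_q$ in $f\in\CC[V_t]$, and put $\one=\sum_{i\in I}e_i$ and $\one_\sigma=\sum_{i\in\sigma}e_i$.

\subsection{The section over one cone}

\subsubsection{A concave function}

The number of classes $\beta$ of degree $d$ is bounded by a polynomial in $d$, and $t(\beta)\leq C^{d}$. So (T3) and (T4) give $0\leq[x^k]_q\leq C^{|k|}$. For $a\in\RR^I_{\geq0}$ and $q\in B(\ZZ)$ we can therefore define
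\[ F(a,q)=\sum_{k\in\NN^I}\frac{a^k}{k!}[x^k]_q, \]
which is the coefficient of $\vartheta_q$ in $\exp(\sum a_ix_i)$. Since $[x^q]_q=1$, we have
\begin{equation}\label{eq!bounds}
a^q/q!\leq F(a,q)\leq e^{C|a|}.
\end{equation}
The binomial theorem gives
\[ F(a+a',r)=\sum_{q}F(a,q)\sum_k\frac{(a')^k}{k!}[x^k\vartheta_q]_r. \]
All the terms are nonnegative. Keeping only some of them, and using (T2), we obtain
\begin{align}
F(a+a',q+q')&\geq F(a,q)\,F(a',q') &&\text{if $q,q'$ lie in a common cone,}\label{eq!super}\\
F(a+a',r)&\geq F(a,q)\,[x^k\vartheta_q]_r &&\text{if $a'_i\geq k_i$ for all $i$.}\label{eq!move}
\end{align}
By \eqref{eq!bounds}, \eqref{eq!super} and Fekete's lemma, the limit
\[ G(a,q)=\lim_{N\to\infty}\frac1N\log F(Na,Nq) \]
exists and is finite for $a\in\RR^I_{>0}$ and rational $q\in B$. Here and below, $N$ runs over sufficiently divisible integers.

\begin{lem}\label{lem!concave}
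Let $\sigma$ be a maximal cone. There is a unique continuous function $G_\sigma$ on $\RR_{>0}^I\times\sigma$ which equals $G$ whenever $q$ is a rational interior point of $\sigma$. It is differentiable in $a$, and
\[ s_\sigma(q):=\nabla_aG_\sigma(\one,q) \]
is a continuous map $\sigma\to\RR^I$.
\end{lem}

\begin{proof}
The function $\log F(a,q)$ is convex in $\log a$, because $F$ is a power series with nonnegative coefficients. Hence $G(a,q)$ is convex in $\log a$, and in particular continuous in $a$.

By \eqref{eq!super}, $G$ is superadditive on the rational points of $\RR^I_{>0}\times\sigma$. It is also homogeneous under positive rational scalars, so it is concave there. By \eqref{eq!bounds},
\[ \sum_i q_i\big(1+\log(a_i/q_i)\big)\leq G(a,q)\leq C|a|. \]
So $G$ is locally Lipschitz on the rational points of the interior, and extends to a concave function on the interior. A concave function on the interior of a polyhedron which is bounded on bounded sets extends continuously to the polyhedron \cite[Theorem 10.3]{Ro}. Applying this to the product of $\sigma$ with compact boxes in $\RR^I_{>0}$ gives $G_\sigma$.

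For every $q\in\sigma$, the function $G_\sigma(\cdot,q)$ is concave in $a$ and convex in $\log a$. At each point it is thus touched from above by an affine function of $a$, and from below by an affine function of $\log a$. Hence it is differentiable. Pointwise convergence of differentiable concave functions to a differentiable limit implies convergence of their gradients \cite[Theorem 25.7]{Ro}, so $s_\sigma$ is continuous.
\end{proof}

\subsubsection{The gradient lies on the mirror}

For a rational interior point $q$ of $\sigma$, consider the probability measure on $\NN^I$ given by
\[ \mathbf P_N(k)=\frac{N^{|k|}\,[x^k]_{Nq}}{k!\,F(N\one,Nq)}, \]
and write $\mathbf E_N$ for its expectation.

\begin{lem}\label{lem!LLN}
Under $\mathbf P_N$, the vector $k/N$ converges to $s_\sigma(q)$ in probability, and all of its moments converge. Moreover, for every $q\in\sigma$,
\[ s_\sigma(q)\in V_t\cap\RR^I_{\geq0}\qquad\text{and}\qquad\delta(s_\sigma(q))\geq\delta(q). \]
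\end{lem}

\begin{proof}
By continuity we may assume throughout that $q$ is a rational interior point. Put $s=s_\sigma(q)$. For $\lambda\in\RR^I$ we have
\[ \frac1N\log\mathbf E_N\,e^{\langle\lambda,k\rangle}\longrightarrow\Lambda(\lambda):=G(e^\lambda,q)-G(\one,q), \]
and $\nabla\Lambda(0)=s$. For $\varepsilon,\eta>0$, Markov's inequality bounds the probability that $\pm(k_i/N-s_i)>\varepsilon$ by
\[ \exp N\big(\Lambda(\pm\eta e_i)\mp\eta s_i-\eta\varepsilon+o(1)\big). \]
This tends to zero if $\eta$ is small enough. Also $\mathbf E_Ne^{|k|/N}\leq(\mathbf E_Ne^{|k|})^{1/N}$ is bounded, so the moments converge.

Let $R=\sum R_mX^m$ be a polynomial vanishing on $V_t$. Then
\[ \sum_mR_m\,\partial_a^mF(a,Nq)=\sum_k\frac{a^k}{k!}[R(x)x^k]_{Nq}=0. \]
At $a=N\one$ we have
\[ \frac{\partial_a^mF}{F}=N^{-|m|}\,\mathbf E_N\prod_ik_i(k_i-1)\cdots(k_i-m_i+1)\longrightarrow s^m. \]
Hence $R(s)=0$, so $s\in V_t$. Finally, on the support of $\mathbf P_N$ we have $k\geq0$, and $\delta(k)\geq N\delta(q)$ by (T1).
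\end{proof}

\subsection{Crossing a wall}

Let $\rho$ be a wall, with adjacent maximal cones $\sigma=\rho\cup\{+\}$ and $\sigma'=\rho\cup\{-\}$. We use normality to show that multiplication can move the index of a theta function towards $\sigma'$ at bounded cost.

\begin{lem}\label{lem!step}
There is an integer $L\geq1$ with the following property. If $q\in\sigma\cap\ZZ^I$ has $q_+>0$, and $q_i>L$ for all $i\in\rho$, then there are $k\in\NN^I$ and $r\in B(\ZZ)$ such that
\[ |k|\leq L,\qquad|r-q|\leq L,\qquad r_+<q_+\qquad\text{and}\qquad[x^k\vartheta_q]_r\geq1/L. \]
\end{lem}

\begin{proof}
Let $\sO$ be the local ring of $W_t$ at the generic point of $\Aa^\rho$. Then $\sO/h$ is the local ring of the node $x_+x_-=0$ over the field $\CC(x_i:i\in\rho)$.

We first find $u\equiv x_+$ and $v\equiv x_-$ modulo $h$ such that $uv$ is a unit times $h^m$, for some $m\geq1$. Start with $(u,v)=(x_+,x_-)$. Suppose that $uv=h^jg$, where $j\geq1$ and $g=ug_1+vg_2+hg_3$ is not a unit. Then
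\[ (u-h^jg_2)(v-h^jg_1)\in(h^{j+1}), \]
and we replace $(u,v)$ by these two factors. If the process never stopped, it would produce zero divisors in the completion of the normal local ring $\sO$. So it stops, as required.

For $0\neq f\in\sO$, let $\nu(f)$ be its order along $\Aa^\sigma$. Let $\mu(f)$ be the order along $\Aa^\rho$ of the restriction of $f/h^{\nu(f)}$ to $\Aa^\sigma$. The pair $(\nu,\mu)$ is additive and vanishes on units. It takes the values $(1,0)$ on $h$ and $(0,1)$ on $u$, and hence $(m,-1)$ on $v$. Multiplying $v$ by a unit, we get a polynomial $f$ in $h$ and the $x_i$ with $(\nu,\mu)(f)=(m,-1)$. Therefore
\begin{equation}\label{eq!value}
(\nu,\mu)(f\vartheta_q)=(m,q_+-1).
\end{equation}

Expand $f\vartheta_q=\sum c_{jr}h^j\vartheta_r$. Suppose that $c_{jr}\neq0$ and $j\leq m$. Then $z^\beta\vartheta_r$ occurs in $x^k\vartheta_q$, for some $x^k$ appearing in $f$ and some $\beta$ of degree at most $m$. By (T1) and (T3), $r=q+k-w(\beta)$ and $[x^k\vartheta_q]_r\geq t(\beta)$. The pairs $(k,\beta)$ range over a finite set independent of $q$, so we can choose $L$ to bound all the $|k|$, $|k-w(\beta)|$ and $t(\beta)^{-1}$.

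It remains to show that one of these terms has $r_+<q_+$. If not, then each of them has $r_+>0$, and $r_i>0$ for $i\in\rho$, so that $r\in\sigma$. Let $j$ be the least index with some $c_{jr}\neq0$. By \eqref{eq!value} we have $j\leq m$. The restriction of $f\vartheta_q/h^j$ to $\Aa^\sigma$ is $\sum_rc_{jr}x^r$, which is nonzero and divisible by $x_+^{q_+}$. This contradicts \eqref{eq!value}.
\end{proof}

\begin{prop}\label{prop!glue}
The maps $s_\sigma$ glue to a proper continuous map $s^t\colon B\to V_t\cap\RR^I_{\geq0}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem!normal}(2), it is enough to show that $G_\sigma=G_{\sigma'}$ over each wall $\rho$. Properness then follows from $\delta(s^t(q))\geq\delta(q)$.

Let $q$ be a rational point in the relative interior of $\rho$, let $\varepsilon>0$ be small and rational, and let $N$ be large. Starting from $N(q+\varepsilon e_+)$, apply Lemma~\ref{lem!step} repeatedly until the $+$ coordinate is zero. This takes at most $\varepsilon N$ steps, during which the coordinates in $\rho$ stay larger than $L$. We arrive at a point $r\in\sigma'$ with $|r-Nq|\leq(L+1)\varepsilon N$.

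Put $q'=q+(L+1)\varepsilon\one_{\sigma'}$. Then $Nq'-r\in\sigma'$, and $[x^{Nq'-r}\vartheta_r]_{Nq'}=1$. Multiplying together all the monomials that we have used, and using positivity, we get $k\in\NN^I$ with
\[ k_i\leq(3L+2)\varepsilon N\quad\text{for all }i,\qquad\text{and}\qquad[x^k\vartheta_{N(q+\varepsilon e_+)}]_{Nq'}\geq L^{-\varepsilon N}. \]
By \eqref{eq!move}, letting $N\to\infty$ gives
\[ G_{\sigma'}\big(a+(3L+2)\varepsilon\one,\;q'\big)\geq G_\sigma(a,\;q+\varepsilon e_+)-\varepsilon\log L. \]
Letting $\varepsilon\to0$ gives $G_{\sigma'}(a,q)\geq G_\sigma(a,q)$. We conclude by symmetry and continuity.
\end{proof}

\subsection{Intersecting with the torus}

\begin{lem}\label{lem!limit}
As $h\to0^+$, the maps $s^{h\cdot t}$ converge to the inclusion $B\subset\RR^I$, uniformly on compact sets.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$, and let $q$ range over a bounded set of rational interior points of maximal cones. On $V_{h\cdot t}$ we have $[x^k]_{Nq}\leq C^{|k|}h^{\delta(k)-N\delta(q)}$, where $C$ is independent of $h$. Together with the lower bound in \eqref{eq!bounds}, this gives
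\[ \mathbf P_N\big(\delta(k)-N\delta(q)\geq\varepsilon N\big)\leq\Big(h^\varepsilon e^{C|I|}\prod_iq_i^{q_i}\Big)^N\qquad\text{for }0<h\leq1. \]
For $h$ small enough, uniformly in $q$, this tends to zero as $N\to\infty$. For the remaining $k$ in the support of $\mathbf P_N$, condition (T1) gives $k-Nq=w(\beta)$ with $\deg\beta<\varepsilon N$. So $|k-Nq|\leq C\varepsilon N$, and Lemma~\ref{lem!LLN} gives $|s^{h\cdot t}(q)-q|\leq C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!section}]
(1) Take $h>0$ small, identify $V_t$ with $V_{h\cdot t}$, and put $s=s^{h\cdot t}$. The Borel--Moore class $s_*[B]$ restricts to $V^\reg$, where it can be intersected with $\gamma_\sigma$. Represent $\gamma_\sigma$ by the lift $\Gamma$ of the torus $\{|x_i|=1\}\subset\Aa^\sigma$.

The only point of $\Gamma$ which can have nonnegative coordinates is the point $o$ lying over $\one_\sigma$. Fix a small ball around $\one_\sigma$ in the interior of $\sigma$. Since $\delta(s(q))\geq\delta(q)$, the set $s^{-1}(o)$ is bounded independently of $h$. By Lemma~\ref{lem!limit}, for small $h$ it lies in the interior of the ball, and $s$ maps the ball into the chart around $o$ with coordinates $(x_i)_{i\in\sigma}$.

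In this chart $s$ takes values in $\RR^\sigma$ and is uniformly close to the identity, so it has degree~$1$ over $o$. As $\RR^\sigma$ and $\Gamma$ are transverse at $o$, the intersection number is $\pm1$.

(2) Let $t$ now be any point with $V_t$ normal. Let $p=2$, or let $p$ be any prime if $B$ is orientable. By Lemma~\ref{lem!move} it suffices to show that $\gamma_\sigma(t)\neq0$ in $H_n(V_t^\reg;\ZZ/p)$. Suppose that it is zero.

Pull the family back to a resolution $S$ of $\Spec\CC[P']$ which is an isomorphism over the open torus, and lift $t$ to $S$. The smooth loci of the fibres form a submersion over $S$. The torus representing $\gamma_\sigma(t)$ bounds a chain modulo $p$, and the submersion is trivial near the compact support of this chain. So $\gamma_\sigma(t')=0$ modulo $p$ for all $t'$ in a Euclidean neighbourhood of $t$.

By Lemma~\ref{lem!normal}(3) and \cite[Corollaire 5.1]{Ve}, there is a dense Zariski open subset $S^\circ$ of the open torus over which the fibres are normal and their smooth loci form a topological fibre bundle. Since $S^\circ$ is connected, $\gamma_\sigma(t')=0$ modulo $p$ for every $t'\in S^\circ$. But the positive points are Zariski dense in the torus, so $S^\circ$ contains one of them. This contradicts (1).
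\end{proof}

\section{Dimension 3: the Segre cubic}\label{sect!segre}

From now on $U$ is the 3-fold \eqref{eq!U}. It is the $(\ZZ/2)^3$-cover of $\Aa^3_{a,b,c}$ obtained by taking square roots of $1+bc$, $1+ca$ and $1+ab$. These define three distinct smooth irreducible surfaces meeting transversely, so $U$ is smooth and irreducible. It has the nowhere vanishing volume form
\[ \Omega=\frac{dx\wedge dy\wedge dz}{abc}=\frac{da\wedge db\wedge dc}{4xyz}. \]

\subsection{The geometry of $U$}

\subsubsection{Blowup description}\label{sect!blowup}

Put $w=xy-cz$. Then $(w-xy)^2-(x^2-1)(y^2-1)=c^2(z^2-ab)=c^2$, so $U$ maps to the affine cubic 3-fold
\[ S^\circ=\{x^2+y^2+w^2-2xyw-1=c^2\}\subset\Aa^4_{x,y,w,c}. \]
The hyperplane section $K=\{c=0\}\subset S^\circ$ is the affine Cayley cubic surface. Both $S^\circ$ and $K$ are singular precisely at the four points defined by the ideal
\[ J=(c,\;x^2-1,\;y^2-1,\;xy-w). \]
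The four generators are local coordinates on $\Aa^4$ at these points, so they are ordinary nodes of both $S^\circ$ and $K$.

The blowup $M\to S^\circ$ of $J$ is smooth, with four exceptional quadrics $E_1,\dots,E_4$. The strict transform $\widetilde K$ is the minimal resolution of $K$. It meets $E_j$ transversely, along its exceptional curve $C_j$. The ring $\CC[U]$ is generated over $\CC[S^\circ]$ by
\[ b=\frac{x^2-1}{c},\qquad a=\frac{y^2-1}{c}\qquad\text{and}\qquad z=\frac{xy-w}{c}. \]
So $U$ is the chart of the blowup on which $c$ generates $J$. In other words, $U=M\setminus\widetilde K$.

\subsubsection{A log Calabi--Yau pair $(X,D)$}

\begin{prop}\label{prop!pair}
$U$ is a positive log Calabi--Yau variety with maximal boundary.
\end{prop}

\begin{proof}
The closure of $S^\circ$ in $\PP^4$ is
\[ S=\{x_0Q=2xyw\},\qquad\text{where }Q=x^2+y^2+w^2-c^2-x_0^2. \]
The hyperplane $x_0=0$ cuts out three planes $\Pi_x,\Pi_y,\Pi_w$. We examine the divisor $\{x_0c=0\}$ at a point of these planes. Up to symmetry there are three cases.
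\begin{enumerate}
\item If $Q\neq0$ then we can eliminate $x_0$. So $S$ is smooth, and the divisor is $xywc=0$.
\item If $Q=x=0$ and $yw\neq0$ then we can eliminate $x$. So $S$ is smooth, and the divisor is $x_0c=0$.
\item If $Q=x=y=0$ then $w=\pm c\neq0$, and $x_0,Q,x,y$ are local coordinates on $\PP^4$. So $S$ has a node, and the divisor is $\Pi_x+\Pi_y$. Blowing up either plane is a small resolution, on which the divisor has simple normal crossings.
\end{enumerate}
The last case gives six nodes. Thus $S$ has ten nodes in all, and it is the Segre cubic.

Let $X\to S$ be obtained by blowing up $\Pi_x$, then $\Pi_y$, and then the four nodes of $S^\circ$. Let $D_0$ be the closure of $\widetilde K$, and keep the names of the planes for their strict transforms. Then $D=D_0+\Pi_x+\Pi_y+\Pi_w$ has simple normal crossings, it has a 0-stratum at $x=y=w=x_0=0$, and $X\setminus D=U$.

If $H$ is the hyperplane class and $E=\sum E_j$, then
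\[ K_X=-2H+E,\qquad D_0=H-E\qquad\text{and}\qquad\Pi_x+\Pi_y+\Pi_w=H. \]
Hence $K_X+D=0$. The divisor $D_0-2\Pi_x-\Pi_y$ is ample on each $E_j$, and has degree $1$ or $2$ on the six other exceptional curves. So it is ample over $S$, and adding a large multiple of $\Pi_x+\Pi_y+\Pi_w$ gives an effective ample divisor with support $D$.
\end{proof}

\subsubsection{A torus chart}

Let $\TT=(\CC^\times)^3_{\xi,\eta,\zeta}$, and consider the Laurent polynomials
\begin{gather*}
c=\frac{1-\xi^2-\eta^2-\zeta^2+2\xi\eta+2\eta\zeta+2\zeta\xi}{2\xi\eta\zeta},\qquad a=\eta(c\eta-2),\qquad b=\xi(c\xi-2),\\
x=c\xi-1,\qquad y=c\eta-1,\qquad z=c\xi\eta-\xi-\eta+\zeta.
\end{gather*}

\begin{lem}\label{lem!torus}
These define an open embedding $\TT\hookrightarrow U$, and $\Omega|_\TT=\frac{d\xi}\xi\wedge\frac{d\eta}\eta\wedge\frac{d\zeta}\zeta$.
\end{lem}

\begin{proof}
The first two equations of \eqref{eq!U} are immediate. For the third, note that $ab=(z-\zeta)^2-(\xi-\eta)^2$, and that the definition of $c$ can be rewritten as $2z\zeta-\zeta^2+(\xi-\eta)^2=1$. The resulting morphism is birational, since we can solve in turn for $\xi$, $\eta$ and $\zeta$.

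Differentiating $z^2-1=(x^2-1)(y^2-1)/c^2$ gives
\begin{equation}\label{eq!Omega}
\Omega=-\frac{dx\wedge dy\wedge dc}{c^2z}=\frac{dx\wedge dy}{w-xy}\wedge\frac{dc}c.
\end{equation}
On $\TT$ we have $dx\wedge dy\wedge dc=c^2\,d\xi\wedge d\eta\wedge dc$ and $\partial c/\partial\zeta=-z/(\xi\eta\zeta)$, which gives the formula for $\Omega|_\TT$. So the morphism is \'etale and birational, and hence an open embedding.
\end{proof}

\subsection{The topology of $U$}

\subsubsection{The torus class is even}

\begin{prop}\label{prop!even}
The class $\gamma\in H_3(U;\ZZ)$ of the compact torus in $\TT$ is divisible by $2$.
\end{prop}

\begin{proof}
The Cayley cubic $K$ is the quotient of $(\CC^\times)^2_{\lambda,\mu}$ by inversion, with
\[ x=\tfrac12(\lambda+\lambda^{-1}),\qquad y=\tfrac12(\mu+\mu^{-1}),\qquad w=\tfrac12(\lambda\mu+\lambda^{-1}\mu^{-1}). \]
By \eqref{eq!Omega}, the residue of $\Omega$ along $K$ is $\pm\frac{d\lambda}\lambda\wedge\frac{d\mu}\mu$.

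Let $\kappa$ be the image of a torus $\{|\lambda|=r_1,|\mu|=r_2\}$. The closure of $U\setminus\TT$ in $M$ meets $\widetilde K$ in a proper closed subset. As in Lemma~\ref{lem!move}, we can choose the radii so that $\kappa$ avoids this subset and the nodes.

Let $\tau\colon H_2(\widetilde K;\ZZ)\to H_3(U;\ZZ)$ be the tube map, which sends a cycle to the normal circle bundle over it. A thin tube over $\kappa$ lies in $\TT$, so $\tau(\kappa)$ is a multiple of $\gamma$. The integral of $\Omega$ over both classes is $\pm(2\pi i)^3$, and therefore $\tau(\kappa)=\pm\gamma$.

Inside $K$ we can move the radii to $r_1=r_2=1$. This torus maps with degree $2$ onto its quotient by inversion, which is a 2-sphere. So $\kappa$ is divisible by $2$ in $H_2(K;\ZZ)$. The resolution $\widetilde K\to K$ contracts the four disjoint 2-spheres $C_j$, so $H_2(K;\ZZ)=H_2(\widetilde K;\ZZ)/\langle C_1,\dots,C_4\rangle$. Hence
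\[ \kappa=2\alpha+\sum n_jC_j\qquad\text{in }H_2(\widetilde K;\ZZ), \]
for some class $\alpha$ and integers $n_j$. The tube over $C_j$ bounds the complement of a neighbourhood of $C_j$ in the compact surface $E_j$, and this complement lies in $U$. So $\tau(C_j)=0$ and $\gamma=\pm2\tau(\alpha)$.
\end{proof}

\begin{rmk}
In particular, a torus fibration $U\to\RR^3$ whose smooth fibres have class $\gamma$ cannot have a continuous section.
\end{rmk}

\subsubsection{Rigidity}

By \emph{deformation equivalence} we mean the relation on interiors generated by smooth projective families of log Calabi--Yau pairs, with relatively simple normal crossings boundary, over a connected base.

\begin{prop}\label{prop!rigid}
Every log Calabi--Yau variety which is deformation equivalent to $U\times(\CC^\times)^{n-3}$ is isomorphic to it.
\end{prop}

\begin{proof}
An $n$-dimensional log Calabi--Yau pair $(X',D')$ has $T_{X'}(-\log D')\cong\Omega^{n-1}_{X'}(\log D')$, and so
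\[ H^j\big(X',T_{X'}(-\log D')\big)\cong\Gr_F^{n-1}H^{n-1+j}(X'\setminus D';\CC). \]
These dimensions depend only on the interior, and are constant in families. If the group with $j=1$ vanishes, then every such family is locally trivial. By the K\"unneth formula it is enough to prove that $\Gr_F^2H^3(U)=0$.

We compute Hodge--Deligne polynomials, writing $\mathbb L$ for that of $\Aa^1$. The 3-fold $S^\circ$ has the form $uv=(x^2-1)(y^2-1)$, so it has polynomial $\mathbb L^2(\mathbb L-1)+\mathbb L(4\mathbb L-4)$. The surface $K$ has polynomial $\mathbb L^2+1$, and each $E_j\setminus C_j$ has polynomial $\mathbb L^2+\mathbb L$. By \S\ref{sect!blowup}, the polynomial of $U$ is $\mathbb L^3+6\mathbb L^2-1$. There is no linear term and $U$ is affine, so Poincar\'e duality gives
\[ \dim\Gr^2_FH^3(U)=\dim\Gr_F^2H^2(U)=h^0\big(X,T_X(-\log D)\big). \]
A connected group of automorphisms of $X$ acts linearly on $\PP^4$ and fixes the ten nodes of $S$. Fixing the six nodes with $x_0=0$ forces it to fix that hyperplane pointwise, and fixing two more nodes forces it to be trivial. So $X$ has no nonzero vector fields.
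\end{proof}

\subsection{Applications to mirror symmetry}

\subsubsection{Proof of Theorem~\ref{thm!main}}

Part (1) is Proposition~\ref{prop!pair} together with Lemma~\ref{lem!torus}, and part (2) is Proposition~\ref{prop!even}.

Let $Z$ be any smooth irreducible affine variety of dimension $n-3$. Since $Z$ has no homology above degree $n-3$,
\[ H_n(\TT\times Z;\ZZ/2)=H_3(\TT;\ZZ/2)\otimes H_{n-3}(Z;\ZZ/2). \]
By (2), this group maps to zero in $H_n(U\times Z;\ZZ/2)$. By Theorem~\ref{thm!section}(2), $U\times Z$ is not a fibre of an effective theta family. Part (3) follows by taking $Z=(\CC^\times)^{n-3}$ and applying Propositions~\ref{prop!rigid} and~\ref{prop!KWY}.\qed

\begin{rmk}
The analogy with \cite{HT} suggests that $U$ should be recovered from its mirror together with a Brauer class of order $2$, which would weight the counts of discs by signs. We do not prove this.
\end{rmk}

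\subsubsection{A final example}\label{sect!final}

We end with the example promised in \S\ref{sect!scope}. Let $U^\flat$ be the quotient of $\TT$ by the free involution
\[ \iota(\xi,\eta,\zeta)=(\xi^{-1},\eta^{-1},-\zeta). \]
The toric volume form descends, and $U^\flat$ is a smooth affine log Calabi--Yau 3-fold with maximal boundary in the sense of \cite{KWY}. Its fundamental group is nonabelian, so it contains no open torus.

\begin{prop}
The ring $\CC[U^\flat]$ has no exhaustive increasing filtration, indexed by $\NN$, whose associated graded ring is the coordinate ring of a vertex with positive weights. In particular, $U^\flat$ is not a fibre of any theta family, effective or not.
\end{prop}

\begin{proof}
Suppose that it has one, and let $W\to\Aa^1_h$ be the spectrum of the Rees algebra. As in Lemma~\ref{lem!normal}, $W$ is normal, and the maximal cones of its central fibre $\VV$ are connected through walls.

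We first show that the filtration is monomial. Let $\omega$ be the wedge of the volume form with $dh/h$. It has at worst a simple pole along each divisor $\Aa^\sigma\subset W$. Choose the largest $j\geq0$ for which this is still true of $h^{-j}\omega$. Away from codimension $2$ in $\VV$, the residue of $h^{-j}\omega$ is a nonzero section of the dualising sheaf of $\VV$. So on $\Aa^\sigma$ it equals $p_\sigma\bigwedge_{i\in\sigma}dx_i/x_i$, for polynomials $p_\sigma$ which agree up to sign along the walls.

These polynomials are homogeneous of degree $-j$. Hence $j=0$, and all the $p_\sigma$ are nonzero constants. Thus $\omega$ has a pole along every $\Aa^\sigma$. A divisorial valuation at which a toric volume form has a pole is monomial. So the valuation of $\Aa^\sigma$ on $\CC(U^\flat)$ is the restriction of a pair of monomial valuations on $\TT$, with weights $-v_\sigma$ and $-\iota v_\sigma$ in $\QQ^3$.

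Let $\varphi(m)$ be the maximum of $\langle m,v\rangle$ over all the vectors $v=v_\sigma$ and $v=\iota v_\sigma$. Then the degree of $f\in\CC[U^\flat]$ is the maximum of $\varphi$ on the exponents of $f$. Choose $\sigma$ and $v\in\{v_\sigma,\iota v_\sigma\}$ such that the cone $\mathcal C=\{m:\varphi(m)=\langle m,v\rangle\}$ contains the exponent of $\zeta$. The polynomial ring $\CC[\Aa^\sigma]$ is identified with the subring $R\subset\CC[\mathcal C\cap\ZZ^3]$ spanned by the $v$-leading forms of those $f$ whose $v$-degree equals their degree. In particular $\mathcal C$ is 3-dimensional.

Suppose that $\iota v\neq v$. Every monomial in the interior of $\mathcal C$ is the leading form of its sum with its $\iota$-conjugate, so it lies in $R$. These monomials span a nonzero ideal of $\CC[\mathcal C\cap\ZZ^3]$, which is therefore finite and birational over $R$. Since $R$ is normal, it contains $\zeta$. But the monomial $\zeta$ does not occur in any $\iota$-invariant function.

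Suppose instead that $\iota v=v$. Then $R$ is the ring of $\iota$-invariants in $\CC[\mathcal C\cap\ZZ^3]$. The involution fixes no divisor of this toric variety pointwise, because its fixed sublattice has rank $1$. We obtain a connected double cover of $\Aa^3$ which is \'etale in codimension $1$, and this is impossible.
\end{proof}

\end{document}
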